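\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fl}{(-\Delta)^\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf\Large Boundary blow-up solutions to fractional elliptic\medskip

equations in arbitrary open sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
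\end{center}

\begin{abstract}
Let $\alpha\in(0,1)$ and let $\Omega$ be any bounded open subset of $\R^N$, $N\ge2$. We study the problem
$$\fl u+g(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,\qquad \lim_{x\in\Omega,\,x\to\partial\Omega}u(x)=+\infty .$$
For $g=0$ we prove that it is solvable if and only if the $2\alpha$-stable process almost surely leaves $\Omega$ by a jump. For nondecreasing $g$ growing at most like $s^p$, with $p$ below an exponent $p_\Omega$ defined by the torsion function, it is solvable if and only if the bounded solutions of the equation are bounded in $L^1(\Omega)$. We show that $p_\Omega\ge\frac N{N-2\alpha}$ for every $\Omega$, and that $p_\Omega\ge\frac{1+\alpha}{1-\alpha}$ for every planar set whose complement is connected or has uniformly positive density. Both bounds are optimal. Under a condition on the size of $\partial\Omega$, $p_\Omega$ is the exact threshold for solutions with the Keller--Osserman rate.
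\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $\Omega$ be a nonempty bounded open subset of $\R^N$, $N\ge2$, and $\rho(x)=\dist(x,\Omega^c)$. The theory of
\begin{equation}\label{loc}
-\Delta u+u^p=0\ \text{ in }\Omega,\qquad u=+\infty\ \text{ on }\partial\Omega
\end{equation}
goes back to Keller \cite{K} and Osserman \cite{O}, and one of its main achievements is the description of the sets on which (\ref{loc}) can be solved. When $1<p<\frac N{N-2}$, every bounded open set qualifies, see \cite{V}. For larger $p$ the answer is a Wiener test, found by Dhersin and Le Gall \cite{DL} for $p=2$ and by Labutin \cite{L} in general.

We ask the same question for the nonlocal equation
\begin{equation}\label{eq}
\fl u+g(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,
\end{equation}
where $\alpha\in(0,1)$ and
$$\fl u(x)=c_{N,\alpha}\,{\rm P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy$$
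has symbol $|\xi|^{2\alpha}$. Throughout, $g:\R\to[0,\infty)$ is continuous, nondecreasing and zero on $(-\infty,0]$. A solution is called \emph{large} if $u(x)\to+\infty$ as $\rho(x)\to0^+$. For smooth domains, Chen, Felmer and Quaas \cite{CFQ}, Abatangelo \cite{A1,A2} and Chen, Hajaiej and Wang \cite{CHW} established the following.

\begin{proposition}\label{known}\cite[Theorems 1.1 and 1.2]{CHW}
Let $\Omega$ be a $C^2$ domain. If $\int_1^\infty g(s)s^{-\frac2{1-\alpha}}ds<\infty$, then (\ref{eq}) has large solutions comparable to $\rho^{\alpha-1}$ near $\partial\Omega$. If $g(s)=s^p$ and $1+2\alpha<p<\frac{1+\alpha}{1-\alpha}$, it also has a solution comparable to $\rho^{-\frac{2\alpha}{p-1}}$.
\end{proposition}

The proof in \cite{CHW} uses as datum a fractional normal derivative of the surface measure. The other constructions rest on sharp boundary estimates in terms of $\rho$, and the recent extension to more general operators \cite{CVW} still assumes that $\Omega$ is $C^{1,1}$. In arbitrary open sets, the boundary Harnack principle and the Martin representation are due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. Semilinear problems with a prescribed harmonic majorant were solved under integrability assumptions in \cite{BJK,BVW,HB}. For the linear theory in Lipschitz domains, see \cite{CFR}. To our knowledge the following questions have remained open, the first one even for $g=0$.\\[1mm]
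\emph{1. Which open sets carry a large solution of (\ref{eq})?\\[1mm]
2. What replaces the exponent $\frac{1+\alpha}{1-\alpha}$ when the boundary has neither a normal nor a surface measure?\\[1mm]
3. Can a rough boundary make this exponent smaller?}

\subsection{The method and main results}
Let $\LL=C(\Omega)\cap L^1(\Omega)$, with functions extended by zero to $\Omega^c$.

\begin{definition}
A function $u\in\LL$ is a subsolution (supersolution) of (\ref{eq}) if $\fl u+g(u)\le0$ ($\ge0$) in $\mathcal D'(\Omega)$. A solution is a nonnegative function which is both.
\end{definition}
If $g$ is locally H\"older continuous, solutions are classical by interior regularity. We use the growth condition
\begin{equation*}
g(s)\le C(1+s^p),\qquad s\ge0.\tag{$G_p$}
\end{equation*}
Let $X_t$ be the stable process generated by $-\fl$, and $\tau$ its exit time from $\Omega$. We say that $\Omega$ has the \emph{jump property} if
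$$\PP^x(X_{\tau-}\in\partial\Omega)=0\quad\text{for all }x\in\Omega.$$
When $|\partial\Omega|=0$, this means that $\partial\Omega$ has zero $\alpha$-harmonic measure. Conditions for and against this, in terms of volumes and capacities, are given by Wu \cite{W}.

\begin{theorem}\label{t1}
For every bounded open set $\Omega$ the following are equivalent:

$(i)$ problem (\ref{eq}) with $g=0$ has a large solution;

$(ii)$ $\Omega$ has the jump property;

$(iii)$ zero is the only bounded function in $\LL$ which is $\alpha$-harmonic in $\Omega$;

$(iv)$ (\ref{eq}) has a large solution for every $g$ satisfying $(G_p)$ with $p<\frac N{N-2\alpha}$;

$(v)$ (\ref{eq}) has a large solution for some $g$ satisfying $(G_2)$.
\end{theorem}

For a ball minus a compact null set, the equivalence of $(i)$ and $(ii)$ is the Riesz version of Evans' theorem \cite{E} on polar sets.

To go further we use the torsion function $\phi(x)=\E^x\tau$, which solves $\fl\phi=1$ in $\Omega$ and vanishes outside.

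\begin{definition}
Let $\kappa>2\alpha$. The set $\Omega$ satisfies $(A_\kappa)$ if there is $M\ge2$ such that for all $a\in\Omega$, $r=\rho(a)$ and $0<t\le r/M$,
$$\int_{\Sigma(a,t)}\phi\,dy\ge\frac1M\Big(\frac tr\Big)^{\kappa}r^N\phi(a),\qquad
\Sigma(a,t)=\Big\{y\in B(a,Mr):\ \frac tM<\rho(y)<t\Big\}.$$
We let $p_\Omega$ be the supremum of $\frac\kappa{\kappa-2\alpha}$ over all such $\kappa$.
\end{definition}

In a smooth domain $\phi$ is comparable to $\rho^\alpha$, so the best $\kappa$ is $1+\alpha$ and $p_\Omega=\frac{1+\alpha}{1-\alpha}$.

\begin{theorem}\label{t2}
Let $\Omega$ be a bounded open set and let $g$ satisfy $(G_p)$ with $1<p<p_\Omega$. Then (\ref{eq}) has a large solution if and only if its bounded solutions form a bounded subset of $L^1(\Omega)$. In particular, a large solution exists if $\Omega$ has the jump property.
\end{theorem}

We call $\Omega^c$ \emph{thick} if, for some $c>0$, $|B(z,s)\setminus\Omega|\ge cs^N$ for all $z\in\partial\Omega$ and $s>0$.

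\begin{theorem}\label{t3}
$(i)$ Every bounded open set satisfies $p_\Omega\ge\frac N{N-2\alpha}$.

$(ii)$ If $\Omega^c$ is thick, then $\Omega$ has the jump property and $p_\Omega\ge\frac1{1-\alpha}$.

$(iii)$ If $N=2$ and $\Omega^c$ is thick or connected, then $p_\Omega\ge\frac{1+\alpha}{1-\alpha}$.
\end{theorem}

Thus a planar set with thick complement carries large solutions for all the powers allowed by Proposition \ref{known}, with no regularity of the boundary. Among simply connected planar domains, the smooth ones have the smallest exponent. Our last theorem concerns optimality.

\begin{theorem}\label{t4}
Let $g(s)=s^p$ for $s\ge0$, with $p>1$, and $\beta=\frac{2\alpha}{p-1}$.

$(i)$ Assume that for some $b>\beta$,
\begin{equation}\label{aik}
\int_{\Omega\cap B(z,s)}\rho^{-b}dy\le Cs^{N-b},\qquad z\in\partial\Omega,\ s>0.
\end{equation}
Then (\ref{eq}) has a solution comparable to $\rho^{-\beta}$ if and only if $p<p_\Omega$.

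$(ii)$ If $\int_\Omega\phi\rho^{-\kappa}dy<\infty$ for some $\kappa>2\alpha$, and $p>\frac\kappa{\kappa-2\alpha}$, then zero is the only solution of (\ref{eq}).

$(iii)$ If $\Omega=B(0,1)\setminus\{0\}$ and $p\ge\frac N{N-2\alpha}$, there is no large solution.
\end{theorem}

Condition (\ref{aik}) is Aikawa's condition \cite{Ai}; it says roughly that $\partial\Omega$ has codimension greater than $\beta$. The punctured ball and the disc have the jump property. Hence parts $(iii)$ and $(ii)$ show that the exponents in Theorem \ref{t1}$(iv)$ and Theorem \ref{t3}$(i)$, $(iii)$ cannot be increased.

Two examples display phenomena absent from smooth domains. First, let $\alpha>\frac12$ and let $\Omega$ be a disc slit along a radius. The process can hit the slit but cannot jump onto it. So there is no large $\alpha$-harmonic function, and no large solution for $g(s)=s^p$ with $p\le2$. Yet there is one for $1+2\alpha<p<\frac{1+\alpha}{1-\alpha}$, by Theorems \ref{t3}$(iii)$ and \ref{t4}$(i)$.

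Second, let $\Omega$ be bounded by a von Koch type snowflake of dimension $2-k$, with $0<k<1$. Its complement is thick and $|\Sigma(a,t)|\ge c(t/r)^kr^2$. By (\ref{wh}) below, $\phi\ge c(t/r)^{2\alpha}\phi(a)$ on $\Sigma(a,t)$, so $p_\Omega\ge1+\frac{2\alpha}k$. Every power therefore admits large solutions in some Jordan domain.

We do not know whether the bound in Theorem \ref{t3}$(iii)$ holds for thick complements when $N\ge3$. We do not treat the borderline nonlinearities allowed by the integral condition in Proposition \ref{known}, and we do not give a criterion for large solutions of arbitrary rate when $p\ge p_\Omega$.

The method replaces the surface measure by a family of measures, one for each Whitney ball, built from $\phi$ in the spirit of Frostman's lemma. Their potentials are added with the weights of a discrete equilibrium problem, which keeps the sum integrable. The planar bound comes from a separate fact, Proposition \ref{conf}: the power $1-\alpha$ of the hyperbolic density of a simply connected domain is $\alpha$-subharmonic, and so is the same power of an area density defined for all planar sets.

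Section 2 collects the linear estimates and the method of sub- and supersolutions. Section 3 proves Theorem \ref{t2}, Section 4 proves Theorems \ref{t3} and \ref{t1}, and Section 5 proves Theorem \ref{t4}.

\section{Preliminary}

The letters $c,C$ denote positive constants independent of the points and scales considered, and $\asymp$ denotes a two-sided bound with such constants. We fix smooth cut-off functions $0\le\eta_t\le1$ with $\eta_t=0$ on $\{\rho\le0.6t\}$, $\eta_t=1$ on $\{\rho\ge0.9t\}$ and $|\nabla^i\eta_t|\le Ct^{-i}$ for $i=1,2$.

\subsection{Estimates of the Green kernel}
Standard facts on the stable process may be found in \cite[Section 2]{BKK}. Let $G$ be the Green kernel of $\Omega$ and $\G$ the Green operator, with potentials set equal to zero on $\Omega^c$. The kernel is symmetric, $G(x,y)\le C|x-y|^{2\alpha-N}$, $\phi=\G[1]$ and $\phi\ge c\rho^{2\alpha}$. If $U\subset\Omega$ is open, with exit time $\tau_U$ and Green operator $\G_U$, then
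\begin{equation}\label{markov}
\G[\sigma](x)=\G_U[\sigma](x)+\E^x\G[\sigma](X_{\tau_U}),\qquad x\in U.
\end{equation}
This yields the domination principle. If a bounded $f\ge0$ vanishes outside a compact set $F\subset\Omega$, then $\G[f]$ is at most $\sup_F\G[f]$ times the probability of visiting $F$ before $\tau$. That probability is in turn below every nonnegative $\alpha$-superharmonic function which is $\ge1$ on $F$.

For $v\ge0$ on $\R^N$ put
$$\M_{a,r}v=r^{2\alpha}\int_{\R^N}\frac{v(y)\,dy}{(r+|y-a|)^{N+2\alpha}}.$$
Averaging the Poisson formula for balls over the radius gives the well known inequalities
\begin{align}
\M_{a,r}v&\le C\inf_{B(a,r/2)}v&&\text{if $v$ is $\alpha$-superharmonic in }B(a,r),\label{wh}\\
v(a)&\le C(Ar^{2\alpha}+\M_{a,r}v)&&\text{if }\fl v\le A\text{ in }B(a,r),\label{sm}
\end{align}
where in (\ref{sm}) $A\ge0$ and $v$ is continuous in the ball.

For $a\in\Omega$ and $r=\rho(a)$ we write $B_a=B(a,r/4)$, $2B_a=B(a,r/2)$ and
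$$\nu_a=r^{-2\alpha}\1_{B_a},\qquad e_a=\G[\nu_a],\qquad m(a)=r^{N-2\alpha}\phi(a).$$
Then $e_a\ge c$ on $2B_a$ and $e_a(x)\le C(1+|x-a|/r)^{2\alpha-N}$. Finally, let
$$K(x,y)=\frac{G(x,y)}{\phi(y)},\qquad\text{so that}\quad\int_\Omega K(x,y)\,dx=1.$$
The next lemma is a form of the boundary Harnack principle. Its proof follows \cite[Section 3]{BKK}.

\begin{lemma}\label{bhp}
Let $L\ge2$, $a\in\Omega$, $r=\rho(a)$ and $y\in\Omega\cap B(a,Lr)$. With constants depending only on $N,\alpha,L$,

$(i)$ $\phi(y)\asymp\phi(a)e_a(y)$; in particular $\int e_a=\int\phi\,\nu_a\asymp m(a)$;

$(ii)$ $K(x,y)\ge c/m(a)$ for $x\in2B_a$;

$(iii)$ $K(x,y)\le Ce_a(x)/m(a)$ for $|x-y|\ge r/L$.
\end{lemma}
\pf By scaling, let $r=1$ and write $\M=\M_{a,1}$. By (\ref{wh}), for every $w\in\Omega$,
\begin{equation}\label{three}
\M G(w,\cdot)\asymp\inf_{2B_a}G(w,\cdot)\asymp e_a(w).
\end{equation}
Let $s=\frac1{4L}$ and $v=\G[\sigma]$, where $\sigma\ge0$ and $\sigma\le A\,dx$ on $B(y,3s)$. For a ball $B\subset B(y,3s)$ centred at $w\in\Omega$, formula (\ref{markov}) in $\Omega\cap B$ gives $v(w)\le A\,\E^w\tau_B+\E^wv(X_{\tau_B})$, because $v=0$ on $\Omega^c$. Averaging over the radius, we get $v\le C(A+\M v)$ on $B(y,2s)$.

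Now let $U=\Omega\cap B(y,s)$. Dynkin's formula for a smooth cut-off shows that $\PP^y(X_{\tau_U}\notin B(y,s))\le C\,\E^y\tau_U$. By the Ikeda--Watanabe formula, the law of $X_{\tau_U}$ has density at most $C\,\E^y\tau_U\,|\cdot-y|^{-N-2\alpha}$ outside $B(y,2s)$. Moreover $\E^y\tau_U\le\int_{B(y,s)}G(y,w)dw\le Ce_a(y)$ by (\ref{three}). So (\ref{markov}) gives
$$v(y)\le C(A+\M v)\,e_a(y).$$

For $v=\phi$ we have $A=1\le C\inf_{2B_a}\phi$, and thus $\phi(y)\le Ce_a(y)\inf_{2B_a}\phi$. Taking $y=a$ shows that $\inf_{2B_a}\phi\asymp\phi(a)$, and the domination principle gives the other half of $(i)$. For $v=G(\cdot,x)$ we have $A=0$ and obtain $G(x,y)\le Ce_a(x)e_a(y)$. Together with $(i)$ this is $(iii)$, while $(ii)$ follows from $(i)$ and (\ref{three}).\fin

\subsection{Comparison and bounded solutions}
We use Kato's inequality in the following form. If $w$ is continuous in an open set $U$, $\M_{0,1}|w|<\infty$, $f\in L^1_{loc}(U)$ and $\fl w\le f$ in $U\cap\{w>0\}$, then
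\begin{equation}\label{kato}
\fl w_+\le f\1_{\{w>0\}}\quad\text{in }U.
\end{equation}
Indeed, the inequality for $(w-\ep)_+$ is the usual one in $\{w>0\}$ and is trivial in $\{w<\ep\}$, and we let $\ep\to0$. With the maximum principle, (\ref{kato}) gives the comparison principle: if $w,W\in\LL$ are a sub- and a supersolution in $D\Subset\Omega$ and $w\le W$ outside $D$, then $w\le W$.

Fix smooth open sets $D_n\Subset D_{n+1}$ with union $\Omega$, and let $\tau_n=\tau_{D_n}$.

\begin{lemma}\label{perron}
Let $W\ge0$ be a supersolution of (\ref{eq}). There is a solution $u\le W$ such that $u\ge w$ for every subsolution $w\le W$.
\end{lemma}
\pf Schauder's theorem, applied to $u\mapsto\E^{\cdot}W(X_{\tau_n})-\G_{D_n}[g(u)]$, gives $u_n\in\LL$ which solves the equation in $D_n$ and equals $W$ outside. By comparison, $w\le u_{n+1}\le u_n\le W$ for every subsolution $w\le W$, including $w=0$. By interior H\"older estimates and dominated convergence, $u=\lim u_n$ is a solution.\fin

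Let $\CC=\{\tau_n<\tau\text{ for all }n\}$. Outside $\CC$ the path stays in a compact subset of $\Omega$ before $\tau$. On $\CC$, quasi-left continuity gives $\tau_n\uparrow\tau$ and $X_{\tau-}\in\partial\Omega$ almost surely. So the jump property means that
$$q(x):=\PP^x(\CC),\qquad x\in\Omega,$$
vanishes identically. We set $q=0$ on $\Omega^c$.

\begin{lemma}\label{creep}
$(i)$ The function $q$ is $\alpha$-harmonic in $\Omega$, and $u\le\|u\|_\infty q$ for every bounded $\alpha$-subharmonic $u\in\LL$.

$(ii)$ Almost surely on $\CC$, $q(X_t)\to1$ and $\phi(X_t)\to0$ as $t\uparrow\tau$.
\end{lemma}
\pf Harmonicity is the strong Markov property. For $u$ as in $(i)$, we have $u(x)\le\E^xu(X_{\tau_n})\le\|u\|_\infty\PP^x(\tau_n<\tau)$, and we let $n\to\infty$.

The martingales $\PP^x(\CC\,|\,\mathcal F_t)$ and $\E^x(\tau\,|\,\mathcal F_t)$ equal $q(X_t)$ and $t+\phi(X_t)$ for $t<\tau$. They have left limits, and along $\tau_n$ they converge to $\1_\CC$ and $\tau$. This proves $(ii)$.\fin

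\section{Proof of Theorem \ref{t2}}

\subsection{One $\alpha$-harmonic function for each ball}
Let $1<p<p_\Omega$. Choose $\kappa$ and $\gamma$ such that $(A_\kappa)$ holds, with constant $M$, and
$$\kappa-2\alpha<\gamma<\frac{2\alpha}{p-1}.$$

\begin{proposition}\label{block}
For each $a\in\Omega$, with $r=\rho(a)$, there is a nonnegative $h_a\in\LL$, $\alpha$-harmonic in $\Omega$, such that

$(i)$ $\int h_a=m(a)$, and $h_a\ge c$ on $2B_a$;

$(ii)$ $h_a\le C(1+(r/\rho)^\gamma)$ in $\Omega$, and $h_a\le Ce_a$ outside $B(a,3Mr)$;

$(iii)$ $\int_{B(a,3Mr)}h_a^p\,\phi\le Cr^N\phi(a)$.
\end{proposition}
\pf Let $T\ge4M^2$ and $t_j=rT^{-j}$. Define a Markov chain by $Y_0=a$ and, given $Y_j=y$, let $Y_{j+1}$ have density proportional to $\phi\1_{\Sigma(y,t_{j+1})}$. Then
$$t_j/M<\rho(Y_j)\le t_j,\qquad|Y_n-Y_j|<2Mt_j\quad(n\ge j),$$
and $(A_\kappa)$ gives
$$\int_{\Sigma(Y_j,t_{j+1})}\phi\ge M^{-1}T^{2\alpha-\kappa}t_{j+1}^{2\alpha}\,m(Y_j).$$
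Put
$$d_j=m(a)\sup_x\E\Big[\frac{\1_{\{|Y_j-x|<Mt_j\}}}{m(Y_j)}\Big],\qquad\text{so that }d_0=1.$$
The density of $Y_{j+1}$ at $y$ is at most $MT^{\kappa-2\alpha}t_{j+1}^{-2\alpha}\phi(y)\,d_j/m(a)$. Where it is positive, $m(y)\ge(t_{j+1}/M)^{N-2\alpha}\phi(y)$. Hence $d_{j+1}\le C_1T^{\kappa-2\alpha}d_j$, with $C_1$ independent of $T$. We fix $T$ so large that $C_1T^{\kappa-2\alpha}\le T^\gamma$. Then $d_j\le T^{j\gamma}$.

For $n\ge1$ let
$$h^n(x)=m(a)\,\E K(x,Y_n).$$
This function is $\alpha$-harmonic in $\{\rho>t_n\}$, and it satisfies $(i)$ by Lemma \ref{bhp}$(ii)$. For $1\le k\le n$ write
$$h^n=h^n_{-1}+\sum_{j=0}^{k-1}h_j^n+R^n_k,$$
by restricting the expectation to the events $|x-Y_n|\ge r$, $t_{j+1}\le|x-Y_n|<t_j$ and $|x-Y_n|<t_k$ respectively. Lemma \ref{bhp}$(iii)$, with centres $a$ and $Y_j$ and with $L=T$, gives
$$h^n_{-1}\le Ce_a,\qquad h_j^n(x)\le Cm(a)\,\E\Big[\frac{\1_{\{|Y_j-x|<3Mt_j\}}}{m(Y_j)}\Big].$$
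By Lemma \ref{bhp}$(i)$, $\phi\le C\phi(Y_j)$ on $B(Y_j,3Mt_j)$. Therefore $h^n_j\le CT^{j\gamma}$ and $\int h_j^n\phi\le Cm(a)t_j^{2\alpha}$, so that
\begin{equation}\label{lp}
\int(h^n_j)^p\phi\le Cr^N\phi(a)\,T^{-j(2\alpha-\gamma(p-1))}.
\end{equation}

We next show that no mass escapes to the boundary. Since $K(\cdot,Y_n)$ is $\alpha$-superharmonic, (\ref{wh}) gives
$$\int_{B(Y_n,t_k)}K(x,Y_n)\,dx\le C\int_{B_{Y_j}}K(x,Y_n)\,dx,\qquad 0\le j\le k.$$
The balls $B_{Y_j}$ are disjoint and $K(\cdot,Y_n)$ has integral one. Summing over $j$, we find $\int R_k^n\le Cm(a)/k$. As $h^n-R^n_k\le CT^{k\gamma}$, the sequence $\{h^n\}$ is uniformly integrable.

Finally, $h^n_j$ vanishes on $\{\rho\ge2t_j\}$ for $j\ge0$, and $R^n_n$ vanishes on $\{\rho\ge2t_n\}$. Outside $B(a,3Mr)$ we have $h^n=h^n_{-1}$. Thus $h^n$ satisfies $(ii)$ on $\{\rho\ge2t_n\}$. By interior estimates, a subsequence converges locally uniformly, hence in $L^1(\Omega)$, to an $\alpha$-harmonic function $h_a$ satisfying $(i)$ and $(ii)$. Part $(iii)$ follows from (\ref{lp}), the bound on $h^n_{-1}$, Minkowski's inequality and Fatou's lemma.\fin

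Let $f_a=h_a^p\1_{B(a,3Mr)}$. On $2B_a$ we have $f_a\le C$. For $x\in B_a$ and $y\in B(a,3Mr)\setminus2B_a$, Lemma \ref{bhp}$(iii)$ gives $G(x,y)\le C\phi(y)/m(a)$. Hence
\begin{equation}\label{gf}
\G[f_a]\le Cr^{2\alpha}\quad\text{on }B_a.
\end{equation}
Also $\G[f_a]\in\LL$, since $f_a$ is locally bounded and $\int f_a\phi<\infty$.

\begin{lemma}\label{sub}
For each $a\in\Omega$ there are nonnegative $w_a,z_a\in\LL$, with $z_a=0$ outside $B(a,3M\rho(a))$, such that
$$ce_a\le w_a\le h_a,\qquad w_a\le Ce_a+z_a,\qquad\fl w_a+c\rho(a)^{-2\alpha}z_a^p\le0\ \text{ in }\Omega.$$
\end{lemma}
\pf By (\ref{gf}) and the domination principle, there is $\ep>0$ independent of $a$ such that $\ep e_a\le h_a$ and
$$v=h_a-\ep r^{-2\alpha}\G[f_a]-\ep e_a$$
is positive on $B_a$. Put $w_a=\ep e_a+v_+$, so that $\ep e_a\le w_a\le h_a$. By (\ref{kato}),
$$\fl w_a\le\ep\nu_a-\ep(r^{-2\alpha}f_a+\nu_a)\1_{\{v>0\}}=-\ep r^{-2\alpha}f_a\1_{\{v>0\}}.$$
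Take $z_a=(w_a-Ce_a)_+$, with $C\ge\ep$ as in Proposition \ref{block}$(ii)$. Then $z_a^p\le f_a\1_{\{v>0\}}$.\fin

\subsection{Superposition}
Let $\W$ be the union, over $j\in\mathbb Z$, of maximal $2^{-j-2}$-separated subsets of $\{2^{-j}\le\rho<2^{1-j}\}$. The balls $B_a$, $a\in\W$, cover $\Omega$. For fixed $L$, a ball of radius $L2^{-j}$ contains a bounded number of points of the $j$-th generation. For $A\subset\W$, let $H_A(x)$ be the probability that the process started at $x$ visits $\bigcup_{a\in A}\bar B_a$ before $\tau$.

\begin{lemma}\label{equil}
For every finite $A\subset\W$ there are numbers $k_a\in[0,C]$ such that $e=\sum_{a\in A}k_ae_a$ satisfies $e\ge c$ on $\bigcup_{a\in A}B_a$ and $e\le CH_A$ in $\Omega$. The constants do not depend on $A$.
\end{lemma}
\pf Minimize
$$\frac12\sum_{a,a'\in A}k_ak_{a'}\int e_a\nu_{a'}-\sum_{a\in A}k_a\int\nu_a$$
over $k_a\ge0$. The matrix is symmetric with positive entries, so a minimizer exists. For it, the mean of $e$ over $B_a$ is at least $1$, with equality if $k_a>0$. It follows that $k_a\le C$ and, by (\ref{wh}), that $e\ge c$ on $B_a$.

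If $k_a>0$, then (\ref{wh}) also gives $\M_{a,\rho(a)}e\le C$. Since $\fl e\le C\rho(a)^{-2\alpha}$ on $2B_a$, (\ref{sm}) yields $e\le C$ on $\bar B_a$. The domination principle concludes the proof.\fin

\noindent{\bf Proof of Theorem \ref{t2}.}
By comparison, a large solution lies above every bounded solution. This proves necessity. Under the jump property, zero is the only bounded solution, by Lemma \ref{creep}$(i)$. It remains to construct a large solution, assuming that the bounded solutions are bounded in $L^1(\Omega)$.

{\it The limit of bounded solutions.} For $l>0$, the function $lq$ is a supersolution and $lq-g(l)\phi$ is a subsolution. Let $u_l$ be given by Lemma \ref{perron} with $W=lq$. These bounded solutions increase with $l$. They are bounded in $L^1(\Omega)$, and locally uniformly by (\ref{sm}). So they converge to a solution $u_\infty$, and
\begin{equation}\label{uinf}
u_\infty\ge lq-g(l)\phi\quad\text{for all }l>0.
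\end{equation}

{\it The balls on which $u_\infty$ is not large.} Let $\W_n=\{a\in\W:\inf_{B_a}u_\infty<n\}$. If $a\in\W_n$, then (\ref{uinf}) with $l=4n$ shows that $q<\frac12$ or $g(4n)\phi>n$ somewhere in $B_a$. Apply (\ref{wh}) and (\ref{sm}) to $1-q$, and Lemma \ref{bhp}$(i)$ to $\phi$. We obtain $\delta_n>0$ such that
$$\max\{1-q,\phi\}\ge\delta_n\quad\text{on }\bar B_a,\quad\text{for all }a\in\W_n.$$
By Lemma \ref{creep}$(ii)$, almost every path visits only finitely many of these balls before $\tau$. By dominated convergence we may choose a decreasing sequence $0<s_n\le2^{-n}$, with $s_1$ as small as we wish, such that
$$\int_\Omega H_{\{a\in\W_n:\,\rho(a)\le s_n\}}\le2^{-n}.$$

The sets $A_n=\{a\in\W_n:s_{n+1}<\rho(a)\le s_n\}$ are finite and disjoint. For $a\in A_n$, let $k_a$ be $n$ times the coefficient given by Lemma \ref{equil} for $A_n$. Let $k_a=0$ for all other $a\in\W$, and put $e=\sum_ak_ae_a$. Since $e\le C\sum_nnH_{A_n}$ and $H_{A_n}\le1$,
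\begin{equation}\label{cost}
e\in\bigcap_{1\le s<\infty}L^s(\Omega),\qquad\sum_ak_am(a)<\infty,\qquad k_a\le C|\log\rho(a)|.
\end{equation}
If $x\in B_a$ with $a\in\W$ and $s_{n+1}<\rho(a)\le s_n$, then $u_\infty(x)\ge n$ or $e(x)\ge cn$. Hence
\begin{equation}\label{blow}
\max\{u_\infty(x),e(x)\}\to\infty\quad\text{as }\rho(x)\to0^+.
\end{equation}

{\it A subsolution and a supersolution.} By (\ref{cost}) and (\ref{sm}), the series $h=\sum k_ah_a$ and $w=\sum k_aw_a$ converge in $L^1(\Omega)$ and locally uniformly. The function $h$ is $\alpha$-harmonic, $ce\le w\le h$ and $w\le Ce+\sum k_az_a$. By H\"older's inequality,
$$\Big(\sum_ak_az_a(x)\Big)^p\le\Big(\sum_{a:\,z_a(x)>0}k_a\rho(a)^{\frac{2\alpha}{p-1}}\Big)^{p-1}\sum_ak_a\rho(a)^{-2\alpha}z_a(x)^p.$$
Each generation contributes a bounded number of terms to the first sum on the right. That sum is therefore at most $C\sum_{2^{-j}\le s_1}j2^{-2\alpha j/(p-1)}$, which is small when $s_1$ is. For such $s_1$, Lemma \ref{sub} and $(G_p)$ give
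$$\fl w+g(w)\le f:=C(1+e^p).$$
By (\ref{cost}), $\G[f]$ is bounded. So $\underline u=w-\G[f]$ is a subsolution with $ce-C\le\underline u\le h$. The supersolution $u_\infty+h$ lies above both $u_\infty$ and $\underline u$. Lemma \ref{perron} provides a solution $u\ge\max\{u_\infty,\underline u\}$, which is large by (\ref{blow}).\fin

\section{Proof of Theorem \ref{t3} and Theorem \ref{t1}}

Condition $(A_\kappa)$ is invariant under translations and dilations. When checking it we always assume that $a=0$ and $\rho(a)=1$.

\subsection{Bounds in every dimension}
The following observation is analogous to the superharmonicity of the first eigenfunction proved in \cite{BK} for $\alpha=\frac12$.

\begin{lemma}\label{super}
$-\Delta\phi\ge0$ in $\Omega$.
\end{lemma}
\pf Integrating Dynkin's formula over the starting point gives $\fl\phi=\1_\Omega-\varpi$ in $\R^N$, where $\varpi=\int_\Omega\PP^x(X_\tau\in\cdot)\,dx$ is a finite measure on $\Omega^c$. Let $0\le\xi\in C_c^\infty(\Omega)$ and $\xi_1=(-\Delta)^{1-\alpha}\xi$. Then $\xi_1\le0$ on $\Omega^c$ and $\int_{\R^N}\xi_1=0$. Hence
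$$\int\phi\,(-\Delta\xi)=\int\phi\,\fl\xi_1=\int_\Omega\xi_1-\int\xi_1\,d\varpi\ge0.$$
\fin

\noindent{\bf Proof of Theorem \ref{t3} $(i)$, $(ii)$.}
For $\sigma>N$ let $\Psi_\sigma(x)=\Phi(|x|^{2-\sigma})$, where $\Phi\ge0$ is smooth, convex, affine near $+\infty$, and vanishes exactly on $(-\infty,3^{2-\sigma}]$. Then $\Delta\Psi_\sigma\ge0$ away from the origin.

For $(i)$, take any $\kappa>N$ and let $\Psi=\Psi_\kappa(\cdot-z)$, where $z\in\partial\Omega$ and $|z|=1$. For $(ii)$, take $\kappa=2$ and let $\Psi$ be the average of $\Psi_{N+1/2}(\cdot-z)$ over $z\in B(0,2)\setminus\Omega$. In this case $\Psi$ and $\nabla\Psi$ are bounded, by thickness.

In both cases $\Psi$ is subharmonic in $\Omega$ and vanishes outside $B(0,5)$, and $\Psi(0)\ge c$. Moreover, for $t\le\frac12$ we have $\Psi+t|\nabla\Psi|\le Ct^{2-\kappa}$ on $\Sigma=B(0,6)\cap\{t/2<\rho<t\}$. Therefore
$$-\Delta(\eta_t\Psi)\le Ct^{-\kappa}\1_\Sigma.$$
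Let $\Gamma$ be the classical Green function of $\Omega\cap B(0,6)$ with pole $0$. On $\partial B_a$ we have $\Gamma\le C\phi/\phi(0)$. By Lemma \ref{super} and the maximum principle, this holds outside $B_a$ as well. Thus
$$c\le\Psi(0)=-\int\Gamma\,\Delta(\eta_t\Psi)\le\frac{Ct^{-\kappa}}{\phi(0)}\int_\Sigma\phi,$$
which is $(A_\kappa)$.

If $\Omega^c$ is thick, the Poisson formula shows that the process started at $x\in\Omega$ leaves $B_x$ by a jump into $\Omega^c$ with probability at least $c$. So $q\le1-c$, and Lemma \ref{creep}$(ii)$ forces $q=0$.\fin

\subsection{Conformal densities in the plane}
Let $N=2$ and $\theta=1-\alpha$. For a bounded open set $D\subset\mathbb C$, let $\lambda_D$ be either the \emph{area density}
$$\lambda_D(x)=\Big(\frac1\pi\int_{D^c}\frac{dy}{|x-y|^4}\Big)^{1/2},\qquad x\in D,$$
or, if the components of $D$ are simply connected, the \emph{hyperbolic density}, that is, the reciprocal of the conformal radius. The integral above also occurs in the study of M\"obius invariant energies \cite{OS}. Both densities are smooth in $D$, decrease as $D$ increases and transform as metrics under M\"obius maps. Both equal $R/(R^2-|x|^2)$ on $B(0,R)$. We set $\lambda_D=0$ outside $D$.

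\begin{proposition}\label{conf}
For either density, if $\lambda_D^\theta\in L^1(D)$, then $\fl\lambda_D^\theta\le0$ in $D$. Equality holds if $D$ is a disc.
\end{proposition}
\pf It suffices to work at the point $0\in D$, with $\lambda_D(0)=1$. Let $\lambda(w)=|w|^{-2}\lambda_D(1/w)$, with $\lambda(0)=0$. This function vanishes exactly on a compact set $F$. The substitution $y=1/w$ gives $-\fl\lambda_D^\theta(0)=c_{2,\alpha}I$, where
$$I=\lim_{R\to\infty}\Big(\int_{B(0,R)}\lambda^\theta\,dw-\frac\pi\alpha R^{2\alpha}\Big).$$
At infinity $\lambda(w)=|w|^{-2}(1+O(|w|^{-1}))$. So $B(0,R)$ may be replaced by any set $E_R$ of area $\pi R^2+O(1)$ which differs from it only within a bounded distance of $\partial B(0,R)$; the error is $O(R^{-2\theta})$. In particular, we are free to translate the variable $w$.

{\it The disc.} After a translation, $\lambda$ equals $\lambda_0(w)=(|w|^2-1)^{-1}\1_{\{|w|>1\}}$. Since $\int_{B(0,R)}\lambda_0^\theta=\frac\pi\alpha(R^2-1)^\alpha$, we get $I=0$.

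{\it The hyperbolic density.} By our normalization, there is a conformal map $f(\xi)=\xi+b_0+b_1\xi^{-1}+\cdots$ of $\{|\xi|>1\}$ onto the unbounded component of $F^c$. Let $E_R$ be the region enclosed by $f(\{|\xi|=R\})$. We have $(\lambda\circ f)|f'|=\lambda_0$. By subharmonicity, the circular means of $|f'|^{2-\theta}$ are at least $|f'(\infty)|^{2-\theta}=1$. Hence
$$\int_{E_R}\lambda^\theta\ge\int_{1<|\xi|<R}\lambda_0^\theta\,|f'|^{2-\theta}\ge\int_{B(0,R)}\lambda_0^\theta,$$
and $I\ge0$.

{\it The area density.} Here $|F|=\pi$, and $v=\lambda^2$ is given outside $F$ by
$$v(w)=\frac1\pi\int_F|w-w'|^{-4}dw'.$$
Translate so that $F$ has barycentre $0$, and put $v_0=\lambda_0^2$. Then $v/v_0=1+O(|w|^{-2})$ at infinity.

For $s>0$ let $E=F\cup\{v>s\}$, and let $E^*\supset B(0,1)$ be the centred disc with the same area. For the integrable kernel $J_n(w)=\min\{n,|w|^{-4}\}$,
$$\int_{E^c}\int_FJ_n(w-w')=|F|\,\|J_n\|_1-\int_E\int_FJ_n(w-w').$$
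Apply the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} to the last term and let $n\to\infty$. This gives $\int_{E^c}v\ge\int_{(E^*)^c}v_0$, and so
$$\int\min\{v,s\}=s|E\setminus F|+\int_{E^c}v\ \ge\ s|E^*\setminus B(0,1)|+\int_{(E^*)^c}v_0\ \ge\ \int\min\{v_0,s\}.$$
The concave function $\Phi_\ep(v)=\min\{v^{\theta/2},v/\ep\}$ is a positive superposition of the functions $\min\{v,s\}$. Therefore $\int(\Phi_\ep(v)-\Phi_\ep(v_0))\ge0$. For large $|w|$, concavity bounds the absolute value of the integrand by $v_0^{\theta/2}|v/v_0-1|\le C|w|^{-2-2\theta}$. Letting $\ep\to0$, dominated convergence gives $I=\int(\lambda^\theta-\lambda_0^\theta)\ge0$.\fin

\begin{lemma}\label{test}
Let $\kappa>2\alpha$ and $M\ge2$. Suppose that for every $a$, normalized as above, and every $t\le1/M$, there is $\zeta\in C_c(\Omega)$ with $\int_{B_a}\zeta\ge c$ and $\fl\zeta\le Ct^{-\kappa}\1_{\Sigma(a,t)}$ in $\Omega$. Then $(A_\kappa)$ holds, possibly with a larger $M$.
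\end{lemma}
\pf By comparison, $\zeta\le Ct^{-\kappa}\G[\1_{\Sigma(a,t)}]$. Integration over $B_a$ gives $ct^\kappa\le\int_{\Sigma(a,t)}e_a$, and we apply Lemma \ref{bhp}$(i)$.\fin

\noindent{\bf Proof of Theorem \ref{t3} $(iii)$.}
Let $t\le\frac14$. Let $S$ be the union of the closed squares of a grid of mesh $t/100$ which meet $\{\rho\le0.75t\}$. Then $0.75t\le\rho\le0.77t$ on $\partial S$. Put $B=B(0,R)$, with $R\ge2$, and $D=B\setminus S$.

If $\Omega^c$ is thick, we use the area density. If $\Omega^c$ is connected, so is $S\cup B^c$; the components of $D$ are then simply connected and we use the hyperbolic density. By thickness or by Koebe's theorem, $\lambda_D\ge c_1$ on $B_a$, with $c_1$ independent of $R$ and $t$. Fix $R$ so that $\lambda_B\le c_1/2$ on $B_a$, and let
$$\ell=(\lambda_D^\theta-\lambda_B^\theta)\1_D\ge0.$$
Since $\lambda_D\le1/\dist(\cdot,D^c)$, the function $\lambda_D^\theta$ is integrable. We have $\ell=\lambda_D^\theta-\lambda_B^\theta+\lambda_B^\theta\1_{B\setminus D}$, so Proposition \ref{conf} gives $\fl\ell\le0$ in $D$.

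Let $x\in D$, $s=\dist(x,S)\le2R$ and $\delta=R-|x|$. We claim that
$$\lambda_D(x)\le\lambda_B(x)+2/s.$$
This is clear if $\delta\ge s/2$. Otherwise $D$ contains the disc of diameter $s$ internally tangent to $\partial B$ at the point nearest to $x$. The density of that disc at $x$ is $\frac1{2\delta}+\frac1{2(s-\delta)}\le\lambda_B(x)+\frac1s$, which proves the claim.

It follows that $\ell\le C\dist(\cdot,S)^{-\theta}$ and, as $\theta<1$, that $\ell$ tends to zero at $\partial B\setminus S$. By (\ref{kato}), $\fl\ell\le0$ in $\R^2\setminus\partial S$.

Let $\zeta$ be the mollification of $\ell$ with radius $t/10$. Then $\zeta\in C_c^\infty(\Omega)$, $\int_{B_a}\zeta\ge c$, and $\fl\zeta\le0$ outside $B(0,R+1)\cap\{t/2<\rho<t\}$. In $D$ the distance to $S$ is at least the distance to the grid lines, so the means of $\ell$ over discs of radius $t/10$ are at most $Ct^{-\theta}$. Hence $|\zeta|+t^2|\nabla^2\zeta|\le Ct^{-\theta}$, and $|\fl\zeta|\le Ct^{-\theta-2\alpha}=Ct^{-1-\alpha}$. Lemma \ref{test} gives $(A_{1+\alpha})$.\fin

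\noindent{\bf Proof of Theorem \ref{t1}.}
Lemma \ref{creep}$(i)$ shows that $(ii)$ and $(iii)$ are equivalent. Theorems \ref{t2} and \ref{t3}$(i)$ show that $(ii)$ implies $(iv)$. Taking $g=0$, we see that $(iv)$ implies $(i)$ and that $(i)$ implies $(v)$.

Assume $(v)$ and let $u$ be a large solution. By concavity of the logarithm,
$$\fl\log(1+u)\ge-\frac{g(u)}{1+u}\ge-C(1+u)\quad\text{in }\mathcal D'(\Omega),$$
as one checks first for mollifications of $u$. Since $u\in\LL$, the function $V=\log(1+u)+C\,\G[1+u]$ belongs to $\LL$. It is $\alpha$-superharmonic and tends to infinity at $\partial\Omega$. By comparison, $lq\le V$ for every $l>0$. Hence $q=0$, which is $(ii)$.\fin

\section{Proof of Theorem \ref{t4}}

Let $d\in C^\infty(\Omega)$ be a regularized distance, so that $d\asymp\rho$ and $|\nabla^id|\le C\rho^{1-i}$ for $i=1,2$. Powers of $d$ and $\rho$ are extended by zero outside $\Omega$. Note that $\beta p=\beta+2\alpha$.

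\subsection{Solutions with the Keller--Osserman rate}

\noindent{\bf Proof of Theorem \ref{t4} $(i)$.}
Summing (\ref{aik}) over dyadic annuli gives $\M_{x,\rho(x)}(\rho^{-b})\le C\rho(x)^{-b}$ for $x\in\Omega$. For $0<\delta<1$ let
$$E_\delta(x)=\{y\in\Omega:\ \rho(y)<\delta\rho(x)\ \text{ or }\ |y-x|>\rho(x)/\delta\}.$$
Since $b>\beta$, the inequalities of H\"older and Chebyshev yield
\begin{equation}\label{tail}
\M_{x,\rho(x)}(\rho^{-\beta})\le C\rho(x)^{-\beta},\qquad\M_{x,\rho(x)}(\rho^{-\beta}\1_{E_\delta(x)})\le C\delta^c\rho(x)^{-\beta}.
\end{equation}

{\it Existence when $p<p_\Omega$.} By (\ref{tail}), $\fl d^{-\beta}\ge-C\rho^{-\beta p}$. So $Ad^{-\beta}$ is a supersolution for all large $A$.

Let $a\in\Omega$, $r=\rho(a)$, and let $c_0$ be the constant in Proposition \ref{block}$(i)$. By part $(ii)$ of that proposition, there is $R\ge3M$ independent of $a$ such that $h_a\le c_0/2$ outside $B(a,Rr)$. Put $k=\ep r^{-\beta}$ and
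$$v_a=\Big(kh_a-k^p\,\G[h_a^p\1_{B(a,Rr)}]-\frac{kc_0}2\Big)_+.$$
This function vanishes outside $B(a,Rr)$ and is a subsolution by (\ref{kato}). Since $\gamma<\beta$, we have $v_a\le C\rho^{-\beta}$. By (\ref{gf}) and the boundedness of $h_a$ outside $B(a,3Mr)$,
$$v_a(a)\ge k\big(c_0/2-C\ep^{p-1}\big)\ge c\rho(a)^{-\beta}$$
for a small fixed $\ep$. Lemma \ref{perron} gives a solution below $Ad^{-\beta}$ and above every $v_a$.

{\it Necessity of $p<p_\Omega$.} Let $u\asymp\rho^{-\beta}$ be a solution. By (\ref{tail}) and interior estimates,
\begin{equation}\label{hol}
|u(y)-u(x)|\le C\rho(x)^{-\beta-\alpha}|y-x|^\alpha,\qquad y\in B_x.
\end{equation}
The scaling of the equation preserves all these constants, so we may again take $a=0$ and $\rho(a)=1$. For $0<\ep<\beta/2$, $R\ge2$ and $t\le\frac12$ let
$$\omega=d^\ep\Big(1-\frac{|x|^2}{R^2}\Big)_+^{\beta-\ep}\eta_{t/R},\qquad\zeta=(u\omega-c_1)_+.$$
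Here $c_1>0$ is independent of the parameters and $u\omega\ge2c_1$ on $B_a$. At a point $x$ where $\zeta(x)>0$ we have
\begin{equation}\label{pos}
\frac t{2R}<\rho(x)\le\frac CR\,(R-|x|)
\end{equation}
and
\begin{equation}\label{prod}
\fl(u\omega)(x)=-\omega(x)u(x)^p+c_{N,\alpha}\,{\rm P.V.}\int u(y)\frac{\omega(x)-\omega(y)}{|x-y|^{N+2\alpha}}\,dy.
\end{equation}

Suppose first that $\rho(x)\ge t$, and let $\ep\to0$ and $R\to\infty$. By (\ref{pos}), $\omega/\omega(x)\to1$ on $\Omega\setminus E_\delta(x)$ for each fixed $\delta$, and $\rho(x)^i|\nabla^i\omega|/\omega(x)\to0$ on $B_x$ for $i=1,2$. The convergence is uniform, also with respect to $a$, $x$ and $t$. We estimate the integral in (\ref{prod}) by Taylor's formula and (\ref{hol}) on $B_x$, and by (\ref{tail}) elsewhere, using only $\omega(y)\ge0$ on $E_\delta(x)$. It is at most
$$\big(C\delta^c+o(1)\big)\,\omega(x)\rho(x)^{-\beta p}.$$
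Since $u^p\ge c\rho^{-\beta p}$, we can fix first $\delta$, and then $\ep$ and $R$, so that $\fl(u\omega)(x)\le0$.

If instead $\rho(x)<t$, then (\ref{pos}) gives $\rho(x)\asymp t$ and $|\nabla^i\omega|\le Ct^{\ep-i}$ on $B_x$ for $i\le2$. The same splitting shows that $\fl(u\omega)(x)\le Ct^{-\kappa}$, where $\kappa=2\alpha+\beta-\ep$.

By (\ref{kato}), $\zeta$ satisfies the assumptions of Lemma \ref{test} with $M=2R$. So $(A_\kappa)$ holds, and $p_\Omega\ge1+\frac{2\alpha}{\beta-\ep}>p$.\fin

\subsection{Nonexistence}
Let $p'=\frac p{p-1}$.

\begin{lemma}\label{remov}
Let $u$ be a solution of (\ref{eq}) with $g(s)=s^p$. Let $0\le\psi\in\LL$, with $\psi$ and $\fl\psi$ bounded in $\Omega$. Assume that $\rho^{-b}$ is integrable on $\{\psi>0\}$ for some $b>\beta$, and that for each $\sigma\in(0,2\alpha)$,
$$I_A=A\int_{E_A}\rho^{\sigma-2\alpha p'},\qquad E_A=\{x\in\Omega:\psi>Ad^\sigma\},$$
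stays bounded as $A\to\infty$. Then $\int_\Omega(u^p\psi+u\fl\psi)\le0$.
\end{lemma}
\pf For $\sigma>0$, $\sigma\ne2\alpha$, the functions $\xi_t=d^\sigma\eta_t\in C_c^\infty(\Omega)$ satisfy $0\le\xi_t\le C\rho^\sigma$ and $|\nabla^2\xi_t|\le C\rho^{\sigma-2}$. Hence $-\fl\xi_t\le C(1+\rho^{\sigma-2\alpha})$ in $\Omega$, uniformly in $t$. Testing the equation with them shows that $\int u^p\rho^{\sigma}<\infty$ for every $\sigma>2\alpha$. By H\"older's inequality and $b>\beta$, we can then fix $\sigma<2\alpha$ such that $u\rho^{\sigma-2\alpha}$ is integrable on $\{\psi>0\}$.

With this $\sigma$, let $\zeta=\min\{\psi,A\xi_t\}=\psi-(\psi-A\xi_t)_+$, which belongs to $C_c(\Omega)$. By (\ref{kato}),
$$-\fl\zeta\le-\1_{\{\psi\le A\xi_t\}}\fl\psi+CA\rho^{\sigma-2\alpha}\1_{\{\psi>A\xi_t\}}.$$
Test the equation with mollifications of $\zeta$, pass to the limit, and let $t\to0$. With $\psi_A=\min\{\psi,Ad^\sigma\}$ we obtain
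$$\int_\Omega u^p\psi_A+\int_{\Omega\setminus E_A}u\fl\psi\le CA\int_{E_A}u\rho^{\sigma-2\alpha}\le CI_A^{1/p'}\Big(\int_{E_A}u^p\psi_A\Big)^{1/p}.$$
The middle term is finite. So $\int u^p\psi_A$ is finite, and then bounded independently of $A$. Thus $u^p\psi\in L^1(\Omega)$. Since $E_A\downarrow\emptyset$, the right-hand side tends to zero as $A\to\infty$.\fin

\noindent{\bf Proof of Theorem \ref{t4} $(ii)$, $(iii)$.}
For $(ii)$, take $\psi=\phi$ and $b=\kappa-2\alpha>\beta$. Then $\rho^{-b}\le C\phi\rho^{-\kappa}$ is integrable. Also $I_A\le C\int\phi\rho^{-2\alpha p'}<\infty$, because $2\alpha p'<\kappa$. Lemma \ref{remov} gives $\int(u^p\phi+u)\le0$, so $u=0$.

For $(iii)$, take any $0\le\psi\in C_c^\infty(B(0,1))$. Here $\beta<N$ and $2\alpha p'\le N$. For large $A$ we have $E_A\subset B(0,CA^{-1/\sigma})$, so $I_A\le C$. By Lemma \ref{remov}, every solution is $\alpha$-subharmonic in the whole ball. Applying (\ref{sm}) to its mollifications shows that it is bounded near the origin.\fin

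\end{document}
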